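\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{A short proof of the spectrum theorem for large sets of $(3,\lambda)$-GDDs of type $g^u$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu, Cao and Javadi determined when a large set of $(3,\lambda)$-GDDs of type $g^u$ exists, starting from the classical cases $\lambda=1$ and $g=1$. We deduce their theorem from the same two cases by one explicit product construction. The spectrum for simple $(3,\lambda)$-GDDs of type $g^u$ follows as well.
\end{abstract}

\section{Introduction}

Let $\lambda,g,u$ be positive integers with $u\ge 2$. Let $X$ be a set of $gu$ {\it points}, and let $\G$ be a partition of $X$ into $u$ {\it groups} of size $g$. A subset of $X$ is {\it transversal} if its points lie in different groups. A {\it group divisible design} $(3,\lambda)$-GDD$(g^u)$ is a triple $(X,\G,\B)$, where $\B$ is a multiset of transversal triples, called {\it blocks}, that covers each transversal pair exactly $\lambda$ times. It is {\it simple} if no block is repeated.

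A {\it large set}, written $(3,\lambda)$-LGDD$(g^u)$, is a partition of all transversal triples into the block sets of one or more such designs. Each transversal pair lies in $g(u-2)$ transversal triples. So a large set is the same as a family of $g(u-2)/\lambda$ pairwise disjoint simple designs, and a simple design must have $u\ge 3$ and $\lambda\le g(u-2)$. Counting the blocks through a point, and then all blocks, gives the further necessary conditions
\begin{equation}\label{div}
\lambda g(u-1)\equiv 0 \pmod 2,\qquad \lambda g^2u(u-1)\equiv 0\pmod 6 .
\end{equation}
The first says that $2\mid\lambda g$ when $u$ is even, and the second says that $3\mid\lambda g$ when $u\equiv 2\pmod 3$. Hence (\ref{div}) is equivalent to
\begin{equation}\label{gcd}
\gcd(u-2,6)\mid \lambda g .
\end{equation}

Large sets with $\lambda=1$ or $g=1$ were settled by 1997. The case $\lambda=g=1$ is due to Lu \cite{Lu1,Lu2} and Teirlinck \cite{T1991}. Lei \cite{L1997} completed the case $\lambda=1$, after work of several authors including \cite{CLS,T1993}. The case $g=1$, $\lambda>1$ is due to Schreiber \cite{S1974} and Teirlinck \cite{T1975,T1984}. We use these results in the following form.

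\begin{theorem}\label{known}
Let $n$ be a positive integer.

\noindent 1. A $(3,1)$-LGDD$(g^{n+2})$ exists if and only if $\gcd(n,6)\mid g$ and $(g,n)\ne(1,5)$ {\rm\cite{CLS,L1997,Lu1,Lu2,T1991,T1993}}.

\noindent 2. If $\mu=\gcd(n,6)>1$, then a $(3,\mu)$-LGDD$(1^{n+2})$ exists {\rm\cite{S1974,T1975,T1984}}.
\end{theorem}

Taking Theorem~\ref{known} as their starting point, Niu, Cao and Javadi \cite{NCJ} proved the next two theorems.\footnote{Theorem 1.6 of the arXiv version of \cite{NCJ} has $gu(u-2)$ in place of $g(u-2)$ in the condition modulo $\lambda$. This is a misprint: it would admit $(\lambda,g,u)=(3,1,9)$, a large set with $7/3$ members. Theorem 1.2 and Section 4 of \cite{NCJ} have $g(u-2)$.}

\begin{theorem}\label{Main-L}
A $(3,\lambda)$-LGDD$(g^u)$ exists if and only if $u\ge3$, $1\le\lambda\le g(u-2)$, the congruences {\rm(\ref{div})} hold, $g(u-2)\equiv0\pmod\lambda$, and $(\lambda,g,u)\ne(1,1,7)$.
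\end{theorem}

\begin{theorem}\label{Main-S}
A simple $(3,\lambda)$-GDD$(g^u)$ exists if and only if $u\ge3$, $1\le\lambda\le g(u-2)$, and the congruences {\rm(\ref{div})} hold.
\end{theorem}

The difficulty in passing from Theorem~\ref{known} to Theorem~\ref{Main-L} lies in the families $(3,2)$-LGDD$(3^u)$ and $(3,3)$-LGDD$(2^u)$ with $u\equiv2\pmod 6$. For these, (\ref{gcd}) allows neither the index nor the group size to be lowered to $1$. In \cite{NCJ} they are reached by a chain of recursions for several kinds of large sets with holes. That proof also uses Teirlinck's existence theorem for good large sets with holes, LR designs, generalized frames, Steiner quadruple systems, and several large sets given by lists of blocks.

We replace all of this by Construction~\ref{product}, which multiplies any large set of group size $1$ by any large set of index $1$ and group size $g\ge2$. Theorem~\ref{known}, which is also quoted without proof in \cite{NCJ}, is the only result that we assume.

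The outline of the construction is classical: inflate all but two points of a large set, and fill in copies of a second large set that share two groups. It goes back to Lu \cite{Lu1}, who passed from Steiner triple systems of order $v+2$ to those of order $pv+2$ for certain primes $p$, and to Teirlinck \cite{T1993}. The versions for index $\lambda$ in \cite[Constructions 2.8 and 2.12]{NCJ} need an odd multiplier and a {\it good} large set, that is, one equipped with suitable Eulerian digraphs. Our point is that for $g\ge 2$ no such structure is needed. We assign the odd differences of a cyclic group to one special point and the even differences to the other. They are then packed as nested pairs, a device familiar from Skolem sequences \cite{Sk1957}. The final step, taking unions of members of a large set, is standard and is the same as in \cite{NCJ}.

Section 2 gives the construction. Theorem~\ref{Main-L} is deduced in Section 3, and Theorem~\ref{Main-S} in Section 4.

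\section{A product construction}

We regard a $(3,\lambda)$-LGDD as a coloring of the transversal triples in which every transversal pair lies in exactly $\lambda$ triples of each color. We first pack the differences.

\begin{lemma}\label{pairs}
Let $g\ge2$ and $w\ge1$, where $g$ is even or $w$ is odd. Put $N=gw$, $m=\lfloor N/2\rfloor$ and
$$D=\{d: 1\le d\le m,\ w\nmid d\}.$$
Let $D_1$ and $D_2$ be the sets of odd and of even integers in $D$, respectively. Then there are $\alpha_d,\beta_d\in\Z_N$ $(d\in D)$ such that, for each $i\in\{1,2\}$, the $4|D_i|$ elements
\begin{equation}\label{four}
\alpha_d,\quad \alpha_d+d,\quad \beta_d,\quad \beta_d+d\qquad(d\in D_i)
\end{equation}
of $\Z_N$ are distinct.
\end{lemma}

\begin{proof}
Fix $i$. It suffices to make the elements (\ref{four}) distinct integers in $[0,2m-1]$. For $d\in D_i\setminus\{m\}$, put
$$\alpha_d=\left\lfloor\frac{m-1-d}{2}\right\rfloor,\qquad \beta_d=\alpha_d+m .$$
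The pairs $\{\alpha_d,\alpha_d+d\}$ lie in $[0,m-1]$. They are disjoint, since increasing $d$ by $2$ lowers the left end by $1$ and raises the right end by $1$. The pairs $\{\beta_d,\beta_d+d\}$ are their translates in $[m,2m-1]$. So we are done unless $m\in D_i$.

Suppose that $m\in D_i$. Then $w\nmid m$, so $g$ is odd, and hence $w$ is odd. If $m$ is even, then $D_i\setminus\{m\}\subseteq\{2,4,\ldots,m-2\}$. If $m$ is odd, then $D_i\setminus\{m\}$ is a proper subset of $\{1,3,\ldots,m-2\}$: it omits $w$, and $w<m$ because $g\ge 2$ and $w\nmid m$. In both cases $2|D_i\setminus\{m\}|\le m-2$. Thus two integers in $[0,m-1]$ are still unused, and so are their translates by $m$. Take these two integers as $\alpha_m$ and $\beta_m$.
\end{proof}

\begin{construction}\label{product}
Let $g\ge2$. If a $(3,\lambda)$-LGDD$(1^{v+2})$ and a $(3,1)$-LGDD$(g^{w+2})$ exist, then so does a $(3,\lambda)$-LGDD$(g^{vw+2})$.
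\end{construction}

\begin{proof}
Let the first large set be a coloring $\phi$ of the triples of $S\cup\{\infty_1,\infty_2\}$ with color set $R$, where $S=\{1,\ldots,v\}$. By (\ref{div}) for the second large set, $g$ is even or $w$ is odd. So Lemma~\ref{pairs} applies, and we keep its notation.

Let $H=w\Z_N$, the subgroup of order $g$ in $\Z_N$. If $N$ is even, then $g$ is even and $N/2\in H$. Hence $\Z_N\setminus H$ is the disjoint union of $D$ and $-D$. In particular $2|D|=N-g$, and each pair of elements from different cosets of $H$ equals $\{a,a+d\}$ for a unique $(a,d)\in\Z_N\times D$. For $i=1,2$, let $L_i$ be the set of elements of $\Z_N$ not listed in (\ref{four}). Then
$$|L_1|+|L_2|=2N-4|D|=2g .$$

{\bf Step 1: Points and groups.} The point set is the disjoint union of the sets
$$I=\{\infty_{i,\ell}: i\in\{1,2\},\ \ell\in L_i\}\qquad\mbox{and}\qquad X_x=\{x_a:a\in\Z_N\}\quad(x\in S).$$
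Divide each $X_x$ into $w$ groups according to the cosets of $H$. Divide $I$ into two groups of size $g$ in any way; this division need not be related to the subscript $i$. We now have $vw+2$ groups of size $g$. The color set will be $R\times\Z_N$.

{\bf Step 2: Triples meeting exactly one $X_x$.} For each $x\in S$, place a copy $\psi_x$ of the second large set on the $w+2$ groups of $X_x\cup I$. It has $gw=N$ colors, which we name by the elements of $\Z_N$. Give each transversal triple $T\subseteq X_x\cup I$ the color
$$\bigl(\phi(\infty_1,\infty_2,x),\ \psi_x(T)\bigr).$$

{\bf Step 3: Triples meeting exactly two of the $X_x$.} For $x<y$ in $S$, $a,b\in\Z_N$ and $i\in\{1,2\}$, assign colors as follows:
$$
\begin{array}{lcll}
\{x_a,x_{a+d},y_b\}&\mapsto&\bigl(\phi(\infty_i,x,y),\ a+b-\alpha_d\bigr)&\quad(d\in D_i),\\[3pt]
\{x_a,y_b,y_{b+d}\}&\mapsto&\bigl(\phi(\infty_i,x,y),\ a+b-\beta_d\bigr)&\quad(d\in D_i),\\[3pt]
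\{x_a,y_b,\infty_{i,\ell}\}&\mapsto&\bigl(\phi(\infty_i,x,y),\ a+b-\ell\bigr)&\quad(\ell\in L_i).
\end{array}
$$

{\bf Step 4: Triples meeting three of the $X_x$.} For distinct $x,y,z\in S$, give $\{x_a,y_b,z_c\}$ the color
$$\bigl(\phi(x,y,z),\ a+b+c\bigr).$$

Since $I$ contains no transversal triple, each transversal triple has received exactly one color. Let $P$ be a transversal pair. We shall find a pair $Q\subset S\cup\{\infty_1,\infty_2\}$ with the following property.

\begin{itemize}
\item[$(*)$] The transversal triples containing $P$ split into classes, one for each triple $B$ with $Q\subset B\subseteq S\cup\{\infty_1,\infty_2\}$, such that the colors in the class of $B$ are $(\phi(B),c)$, $c\in\Z_N$, each occurring once.
\end{itemize}

\noindent Each $r\in R$ equals $\phi(B)$ for exactly $\lambda$ of these triples $B$. So $(*)$ shows that $P$ lies in exactly $\lambda$ triples of each color $(r,c)$, as required. There are three cases.

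(1) $P\subseteq I$. Take $Q=\{\infty_1,\infty_2\}$. The third point lies in some $X_x$. As $\psi_x$ has index $1$, the triples with third point in $X_x$ form the class of $\{\infty_1,\infty_2,x\}$ by Step 2.

(2) $P=\{x_a,x_{a+d}\}$ with $d\in D_i$, or $P=\{x_a,\infty_{i,\ell}\}$. Take $Q=\{\infty_i,x\}$. By Step 2, the triples with third point in $X_x\cup I$ form the class of $\{\infty_1,\infty_2,x\}$. Now fix $y\in S\setminus\{x\}$. By Step 3, whether $x<y$ or $y<x$, the color of $P\cup\{y_b\}$ is $(\phi(\infty_i,x,y),\,b+k)$, where $k$ does not depend on $b$. So the triples with third point in $X_y$ form the class of $\{\infty_i,x,y\}$.

(3) $P=\{x_a,y_b\}$ with $x<y$. Take $Q=\{x,y\}$. For $z\in S\setminus\{x,y\}$, the triples with third point in $X_z$ form the class of $\{x,y,z\}$ by Step 4. The remaining third points are, for $i=1,2$,
$$x_{a+d},\quad x_{a-d},\quad y_{b+d},\quad y_{b-d}\quad(d\in D_i),\qquad \infty_{i,\ell}\quad(\ell\in L_i).$$
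By Step 3 they give the colors $(\phi(\infty_i,x,y),\,a+b-e)$, where $e$ is, respectively,
$$\alpha_d,\quad \alpha_d+d,\quad \beta_d,\quad \beta_d+d\quad(d\in D_i),\qquad \ell\quad(\ell\in L_i).$$
For fixed $i$, this list contains every element of $\Z_N$ exactly once, by Lemma~\ref{pairs} and the definition of $L_i$. So these triples form the class of $\{\infty_i,x,y\}$.

Thus $(*)$ holds in every case.
\end{proof}

As an illustration, let $g=w=3$, so that $N=9$, $D_1=\{1\}$ and $D_2=\{2,4\}$. Lemma~\ref{pairs} gives the pairs $\{1,2\},\{5,6\}$ for $i=1$, and $\{0,2\},\{4,6\},\{1,5\},\{3,7\}$ for $i=2$. Hence $L_1=\{0,3,4,7,8\}$ and $L_2=\{8\}$. If $\phi$ gives all four triples of a $4$-set the same color, the construction turns a $(3,1)$-LGDD$(3^5)$ into a $(3,2)$-LGDD$(3^8)$. In \cite[Lemma 4.1]{NCJ}, a large set with these parameters is given by a list of $63$ base blocks.

\section{The spectrum for large sets}

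For $u\ge3$, let $\mu=\mu(g,u)$ be the product of those primes in $\{2,3\}$ that divide $u-2$ but not $g$. By (\ref{gcd}), the congruences (\ref{div}) hold if and only if $\mu\mid\lambda$.

\begin{lemma}\label{minimal}
If $u\ge3$ and $(g,u)\ne(1,7)$, then a $(3,\mu)$-LGDD$(g^u)$ exists.
\end{lemma}

\begin{proof}
If $\mu=1$ or $g=1$, this is Theorem~\ref{known}. Otherwise write $u-2=vw$, where $w$ is the largest divisor of $u-2$ coprime to $\mu$. Then $v$ and $\mu$ have the same prime divisors, so $\gcd(v,6)=\mu$. A prime in $\{2,3\}$ that divides $w$ divides $u-2$ but not $\mu$, and therefore divides $g$. So $\gcd(w,6)\mid g$. As $\mu>1$ and $g\ge2$, Theorem~\ref{known} supplies a $(3,\mu)$-LGDD$(1^{v+2})$ and a $(3,1)$-LGDD$(g^{w+2})$. Apply Construction~\ref{product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main-L}]
The numerical conditions were shown to be necessary in Section 1, and $(1,1,7)$ is excluded by Theorem~\ref{known}. Conversely, assume the conditions. If $(g,u)=(1,7)$, then $\lambda=5$, and the set of all triples is a large set with one member. Otherwise write $\lambda=t\mu$. The large set of Lemma~\ref{minimal} has $g(u-2)/\mu$ members, and this number is a multiple of $t$ because $\lambda\mid g(u-2)$. Uniting the members $t$ at a time gives a $(3,\lambda)$-LGDD$(g^u)$.
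\end{proof}

\section{The spectrum for simple designs}

\begin{proof}[Proof of Theorem~\ref{Main-S}]
Necessity was shown in Section 1. Assume the conditions and write $\lambda=t\mu$, so that $t\le g(u-2)/\mu$. If $(g,u)\ne(1,7)$, the union of any $t$ members of the large set of Lemma~\ref{minimal} is a simple $(3,\lambda)$-GDD$(g^u)$.

If $(g,u)=(1,7)$, then $1\le\lambda\le5$. The translates of $\{0,1,3\}$ and those of $\{0,2,3\}$ in $\Z_7$ form two disjoint designs of index $1$. Taking one or both gives $\lambda=1,2$. The complements of these two block sets give $\lambda=4,3$, and the set of all triples gives $\lambda=5$.
\end{proof}

\end{document}
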